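# Gait Stability Under Two Impact Strategies: Exact Results for Two-Link Walking and Brachiating Robots

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Two rigid links and a hinge are enough to walk down a slope [1–3] or to swing beneath one [4, 5]. In both cases a step consists of a double-pendulum swing and a plastic impact. Under state-based switching (SBS), the impact happens when the free end reaches the surface. Under time-based switching (TBS), it happens after a fixed time.

For walking under SBS, computations typically find a long-period gait, which can be stable, and a short-period gait, which is unstable [1, 2]. Small-slope expansions give the multipliers of the "simplest walker," whose legs are massless [2, 6], and scaling laws for more general walkers [7]. Rosa and Lynch [8] showed that walking families branch from a standing equilibrium at zeros of a determinant, which they locate numerically. The closest stability theorem is due to Makarenkov [9], who proved that the first long-period gait of the simplest walker is stable at small slopes.

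Comparisons of the two strategies have been numerical. Rosa and Lynch [10] found that a gait's stability depends on the strategy. Estrada Flores and Rosa [11] traced walking and brachiating families for the parameters of [4]. Under SBS they report fold (FD), period-doubling (PD), and Neimark–Sacker (NS) bifurcations. Under TBS they report only FD and NS bifurcations, smaller stable regions, and no stable walking.

This leaves open which differences are caused by the strategy and which by the chosen parameters. We prove that the failure of TBS to stabilize small walking gaits is general, and that the other two differences are not.

### 1.1 Statement of Contributions

We study the model of [11] with its mass distribution left free. No simulation is used.

1. **A brachiating family that reverses the observed comparison.** For an open set of models, we determine the stable region of a family under both strategies (Theorem 1). TBS produces all three bifurcations and loses stability through a supercritical PD bifurcation. Its stable slopes approach $(0^\circ,90^\circ)$, compared with about $(73^\circ,90^\circ)$ for SBS. Neither stable region contains the other.

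2. **A classification of small walking gaits for general mass distributions.** We allow any positive leg inertia and any center of mass between hip and foot (Theorem 2). Under TBS, all small gaits of all periods are unstable. Under SBS, every short-period family starts out unstable, and a closed-form inequality decides the long-period families, apart from its equality case. This extends [9] from one family of one limiting model to every family branching from standing in every such model.

## 2 The Two-Link Model

The links are identical. Their length, their mass, and gravity are scaled to one, and any hip mass is split between them. Each link has its center of mass at distance $r$ from the joint and inertia $I>0$ about that center. We write
$$j=I+r^2,\qquad \beta=(2-r)/r\quad(r\neq0).$$
The model of [11] has $\beta\approx18.13$ and $j/r=2\kappa_1\approx0.56$.

Let $\mathbf e(\theta)=(\sin\theta,-\cos\theta)$. Relative to the pivot, the joint is at $\mathbf e(\theta)$ and the free end is at $\mathbf e(\theta)-\mathbf e(\psi)$. The configuration is $q=(\theta,\psi)$ and the state is $x=(q,\dot q)$. In the coordinates of [11], $\theta=q_1$ and $\psi=q_1+q_2+\pi$.

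### 2.1 The Continuous Dynamics

With $c=\cos(\theta-\psi)$, the swing has Lagrangian
$$\tfrac12\dot q^TM\dot q+(2-r)\cos\theta-r\cos\psi,\qquad M=\begin{bmatrix}j+2-2r&-rc\\-rc&j\end{bmatrix}.$$

### 2.2 The Jump Map

A plastic impact projects the velocity, orthogonally in the kinetic-energy metric, onto the motions that fix the free end. After the links are relabeled, the jump map of [5, 11] reads
$$q^+=Rq^-,\qquad M\dot q^+=N\dot q^-,\qquad R=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad N=\begin{bmatrix}2(1-r)c&j-r\\j-r&0\end{bmatrix}.\tag{1}$$
Energy is lost unless the free end is already at rest.

### 2.3 The Switching Function

The line through the two ends has slope $\sigma=-(\theta+\psi)/2$ modulo $\pi$. An impact preserves $\sigma$.

The TBS map $F_\tau$ is a swing of duration $\tau$ followed by (1). At a fixed point, let $J=DF_\tau$ and $\chi_T(z)=\det(z\mathbb 1-J)$. The swing preserves phase volume, and $\det M$ is the same at its two ends. Hence
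$$\rho:=\det J=\frac{(j-r)^2}{\det M}\in[0,1),\qquad \det M-(j-r)^2=2I+r^2(1-c^2).\tag{2}$$

Under SBS, the swing ends when $\sigma$ returns to its initial value. We use the return near the gait's own switching time, so mid-step scuffing is ignored, as in [2, 9]. If the pre-impact rate $\dot\sigma^-$ is nonzero, this defines a smooth map on the states of a given slope. Its characteristic polynomial is a monic cubic $\chi_S$. Fixing the slope removes the trivial multiplier $+1$ noted in [11].

## 3 Methodology and Results

A gait is *stable* if all its multipliers are inside the unit circle, and *unstable* if one is outside. An FD, PD, or NS point is a crossing of the circle at $+1$, at $-1$, or by a nonreal pair, respectively.

We use two tools. The first rests on the standard rank-one correction for state-triggered events [12, 13]. Write $v=\partial_\tau F_\tau$ and $n=\nabla_x\sigma$, so that $n^Tv=\dot\sigma^-$.

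**Lemma 1.** *At a period-one gait with $\dot\sigma^-\ne0$,*
$$\dot\sigma^-\chi_S(z)=n^T\operatorname{adj}(z\mathbb 1-J)\,v.\tag{3}$$
*Along a regular curve $(x(s),\tau(s))$ of such gaits, there is a scalar $\ell(s)$ with*
$$\operatorname{adj}(\mathbb 1-J)v=\ell x',\qquad \chi_T(1)=\ell\tau',\qquad \dot\sigma^-\chi_S(1)=\ell\sigma'.\tag{4}$$

*Proof.* The matrix $(\mathbb 1-vn^T/n^Tv)J$ maps into $\ker n^T$ and restricts there to the SBS Jacobian. Its characteristic polynomial is therefore $z\chi_S(z)$. The matrix determinant lemma and $\mathbb 1+J(z\mathbb 1-J)^{-1}=z(z\mathbb 1-J)^{-1}$ give (3).

Both $(x',\tau')$ and the cofactor vector $(\operatorname{adj}(\mathbb 1-J)v,\chi_T(1))$ lie in the kernel of $[\mathbb 1-J,\,-v]$. Either that kernel is a line or the cofactor vector is zero. This gives (4). ∎

The second tool is a form of the classical Schur–Cohn test.

**Lemma 2.** *For a real polynomial $\chi=z^4+a_3z^3+a_2z^2+a_1z+\rho$ with $0\le\rho<1$, put*
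$$\xi=\frac{a_1-a_3}{2(1-\rho)},\qquad \mathcal E(X)=(1+\rho)(2X^2-1)+(a_1+a_3)X+a_2.$$
*All roots are inside the unit circle if and only if $\chi(\pm1)>0$, $|\xi|<1$, and $\mathcal E(\xi)<0$. If $|\xi|>1$, some root is outside.*

*Proof.* We have
$$e^{-2i\varphi}\chi(e^{i\varphi})=\mathcal E(\cos\varphi)+2i(1-\rho)(\cos\varphi-\xi)\sin\varphi.$$
By the argument principle, all roots are inside exactly when this curve starts on the positive axis and makes one positive turn about the origin over $0\le\varphi\le\pi$. Between its endpoints it meets the real axis only at $\cos\varphi=\xi$, which proves the first claim. If all roots lie in the closed disc, shrinking them slightly and taking a limit gives $|\xi|\le1$. ∎

### 3.1 The Big Picture

Our brachiating family consists of end-over-end swings with nearly straight arms. The links are balanced at the joint and have large inertia. Such balancing is a known way to simplify biped dynamics [14].

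**Theorem 1.** *Let $r=0$ and let $\varepsilon=2/(I+2)$ be sufficiently small. There is a family of period-one brachiating gaits parametrized by $\sigma\in[c_0\varepsilon,\pi-c_0\varepsilon]$, with $c_0$ constant, that contains the following points.*

| Slope | Strategy | Type |
|---|---|---|
| $\sigma_1=\sqrt{5\varepsilon/2}+O(\varepsilon)$ | TBS | NS |
| $\sigma_2=\operatorname{arccot}\sqrt{(\pi^2-8)/20}+O(\varepsilon)$ | SBS | NS |
| $\sigma_3=\frac\pi2-\left(\frac\pi2+\frac1\pi\right)\varepsilon+O(\varepsilon^2)$ | TBS | PD |
| $\sigma_4=\sigma_3+\frac{\pi^2-4}{8\pi}\varepsilon^2+O(\varepsilon^3)$ | SBS | PD |
| $\sigma_5=\frac\pi2-\frac2\pi\varepsilon+O(\varepsilon^2)$ | TBS | FD |

*The gaits are stable under TBS exactly on $(\sigma_1,\sigma_3)$, and under SBS exactly on $(\sigma_2,\sigma_4)$. The PD bifurcation at $\sigma_3$ is supercritical and creates stable period-two gaits. For each such $\varepsilon$, the ordering $\sigma_1<\dots<\sigma_5$ and these stability statements persist for all nearby $(r,I)$.*

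For walking, let $0<r<1$. The linearization about standing, $\theta=\psi=\pi$, is $\ddot q=Wq$, where
$$W=M^{-1}K\ \text{ at }c=1,\qquad K=\operatorname{diag}(2-r,-r).$$
Since $K$ is indefinite, $W$ has eigenvalues $\lambda^2$ and $-\Omega^2$ with $\lambda,\Omega>0$. Let $y_1<y_2$ be the roots of
$$y^2-\frac{2(I+r)}{r^2}\,y+\beta=0,\qquad\text{and put}\qquad \Gamma=\frac{\beta(1-y_1^2)}{\beta^2-y_1^2}.\tag{5}$$

**Theorem 2.** *Let $0<r<1$ and $I>0$.*

*(a) For $\tau$ in any compact subset of $(0,\infty)$, there is a neighborhood of standing in which every periodic orbit of $F_\tau$, of any period, is unstable.*

*(b) Each interval $2\pi(k-1)<\Omega\tau<2\pi k$, $k\ge1$, contains exactly two times $\tau_k^{\rm s}<\tau_k^{\rm l}$ at which a family of period-one gaits branches from standing. There are no other branch points. We call these families short-period and long-period.*

*(c) Under SBS, all sufficiently small gaits of a short-period family have a real multiplier greater than $1$.*

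*(d) Under SBS, all sufficiently small gaits of the $k$th long-period family are stable if*
$$\Gamma\sinh^2(\lambda\tau_k^{\rm l}/2)<\sin^2(\Omega\tau_k^{\rm l}/2).\tag{6}$$
*If the reverse strict inequality holds, they have a real multiplier less than $-1$.*

In particular, only finitely many families of a given model start out stable. The next result applies to legs whose mass lies between hip and foot, since these satisfy $j\le r$.

**Corollary 1.** *If $j\le r\le1/4$ and $\Gamma\le1/16$, the small gaits of the first long-period family are stable under SBS and unstable under TBS. These hypotheses hold whenever $j\le r\le1/7$, and hence for the model of [11]. They also hold for the standard compass biped of [3], which has $r=1/4$ and $j=1/8$.*

### 3.2 Solving a Brachiating Family of Gaits

This section and the next prove Theorem 1. For $r=0$ and $\mu=1-\varepsilon$, the dynamics reduce to
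$$\ddot\theta=-\varepsilon\sin\theta,\qquad\ddot\psi=0,\qquad \dot\theta^+=\varepsilon c\,\dot\theta^-+\mu\dot\psi^-,\qquad\dot\psi^+=\dot\theta^-.$$

**Constructing the family.** Let $\phi=\theta+\sigma$ increase from $-\alpha/2$ to $\alpha/2$ while $\psi$ advances by $2\pi-\alpha$. Rescale time so that the final stance speed $\omega$ becomes one. The swing link then has speed one, and the step lasts $T=2\pi-\alpha$. Define
$$\eta=\varepsilon\cos\alpha,\qquad w=\varepsilon\sin\alpha,\qquad \nu=\mu+\eta,\qquad (g_c,g_s)=\frac{\varepsilon}{\omega^2}(\cos\sigma,\sin\sigma).$$
The stance speed $V$ satisfies
$$V^2=1+2g_c\left(\cos\phi-\cos\tfrac\alpha2\right)+2g_s\left(\sin\phi-\sin\tfrac\alpha2\right).$$
The motion is a gait exactly when its initial speed is $\nu$ and its duration is $T$, that is,
$$4g_s\sin\tfrac\alpha2=1-\nu^2,\qquad \int_{-\alpha/2}^{\alpha/2}\frac{d\phi}{V}=2\pi-\alpha.\tag{7}$$

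Use $p=g_c\sin(\alpha/2)$ as the family parameter. At $\varepsilon=p=0$, (7) gives $V\equiv1$ and $\alpha=\pi$. The implicit function theorem gives a locally unique solution, analytic in $(\varepsilon,p)$. Write $O_k$ for an analytic remainder of order $k$ in these variables. Then $g_s=\varepsilon(1+O_1)$, and the integral equals $\alpha-2p+\pi\varepsilon+O_2$. Therefore
$$\delta:=\alpha-\pi=p-\tfrac\pi2\varepsilon+O_2,\qquad \cot\sigma=\frac p\varepsilon(1+O_1).\tag{8}$$
On a small fixed interval of $p$, the slope decreases strictly with $p$ and covers the stated range. The sum $\theta+\psi$ increases strictly by $2\pi$ during a step. Thus the impact is the first return to the surface, and $\dot\sigma^-<0$.

**Linearizing the swing.** The initial and final stance accelerations are $p_0=\bar p+p$ and $p_1=\bar p-p$, where
$$\bar p=g_s\cos\tfrac\alpha2=-\varepsilon(\delta/2+O_2).$$
We also have $w=-\varepsilon(\delta+O_3)$.

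Let $\Phi=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ be the linearized stance flow. It has determinant one and maps $(\nu,p_0)$ to $(1,p_1)$, so
$$A=\frac{1-Bp_0}{\nu},\qquad D=\nu+Bp_1,\qquad C=Ap_1-p_0.\tag{9}$$
Reduction of order gives $B=\nu\int V^{-3}d\phi=\nu[\alpha+3(T-\alpha)]+O_2$. Using (8), we obtain
$$T-B=4p+O_2,\qquad A=1+2\varepsilon-\pi p+O_2,\qquad D=1-2\varepsilon-\pi p+O_2.\tag{10}$$

**Time-based switching.** Let the stance link's pre-impact perturbation at step $k$ be $z^k(X_1,X_2)$. The swing link was in stance one step earlier, so its perturbation is $z^{k-1}(X_1+TX_2,X_2)$. Linearize the impact and equate the new stance perturbation to $z^{k+1}\Phi^{-1}(X_1,X_2)$. This gives
$$\chi_T(z)=\det\begin{bmatrix}Dz^2-1&-(Bz^2+T)\\-(Cz^2-wz+w)&Az^2-\eta z-\mu-wT\end{bmatrix}.$$
At $p=0$ we have $C=O(\varepsilon^3)$ and $w=\pi\varepsilon^2/2+O(\varepsilon^3)$. Hence
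$$\begin{aligned}\chi_T(1)&=4\pi p(1+O_1)-8\varepsilon^2+O(\varepsilon^3),\\ \chi_T(-1)&=4\pi p(1+O_1)-(4+2\pi^2)\varepsilon^2+O(\varepsilon^3).\end{aligned}\tag{11}$$
Each has exactly one zero in $p$, and it is simple. By (8), these zeros are $\sigma_5$ and $\sigma_3$.

The quantity $\xi$ of Lemma 2 is
$$\xi=\tfrac12[(1+D)\cos\alpha+(T-B)\sin\alpha]=-1+\varepsilon+\tfrac\pi2p+O_2,$$
so $|\xi|<1$ for $p\ge0$. Expanding $\mathcal E$ about $-1$ gives
$$\mathcal E(\xi)=\chi_T(-1)-8(1+\xi)+O_2=-8\varepsilon+O_2.$$
At $\varepsilon=0$, (9) and (10) give
$$\mathcal E(\xi)=[(2-pB)\cos\delta+(T-B)\sin\delta]^2-(2-pB)(2-pT)=20p^2+O(p^3).$$
Consequently,
$$\mathcal E(\xi)=20p^2(1+O(p))-8\varepsilon(1+O_1).$$
This has one positive zero, which is simple and lies at $p=\sqrt{2\varepsilon/5}+O(\varepsilon)$. It corresponds to $\sigma_1$, where the pair $e^{\pm i\arccos\xi}$ crosses the circle. Lemma 2 now gives the stable interval $(\sigma_1,\sigma_3)$.

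**State-based switching.** Now the stance perturbation $(X_1,X_2)$ includes the change in impact time. At fixed slope, the swing link's pre-impact perturbation is $(-X_1,X_2/z)$. The next step changes in duration by $\delta T=-(z+1)X_1-TX_2$, and
$$z\Phi^{-1}\binom{X_1}{X_2}=\binom{-X_1}{(\eta+\mu/z)X_2-2wX_1}+\binom{\nu}{p_0}\delta T.$$
Taking the determinant and using (9) gives $\chi_S=z^3+b_2z^2+b_1z-m$, where
$$\begin{aligned}2b_2&=Tp_1-\eta(D+\nu)+A+1+2Bw,\\2b_1&=Tp_0-\mu(D+\nu)-\eta(1+\nu)-2\nu Tw,\\2m&=\mu(1+\nu).\end{aligned}$$

At $\varepsilon=p=0$ this cubic is $(z-1)(z+1)^2$. Nearby it has a real root $z_1$ near $1$ and two roots near $-1$ with product $m/z_1$. Stability is therefore equivalent to
$$\chi_S(1)>0,\qquad\chi_S(-1)<0,\qquad\chi_S(m)<0.$$

The first condition always holds, since
$$2\chi_S(1)=3+A-\nu(D+1+2\nu)+2\bar pT+2w(B-\nu T)=16\varepsilon(1+O_1).$$

For the second, direct subtraction gives
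$$-2\chi_S(-1)=\chi_T(-1)+T[(A-1)p_1+w(D+1-2\nu)].$$
The last term is $O_2$, so the left side has $p$-derivative $4\pi+O_1$. At $\sigma_3$ the last term equals $2\pi\varepsilon(p_1+w)+O(\varepsilon^4)=(\pi^2-4)\varepsilon^3/2+O(\varepsilon^4)$. The second condition thus holds exactly for $\sigma<\sigma_4$.

For the third, substituting (9) gives $-2\chi_S(m)/m=Z_0+Z_1p+Z_2\bar p+Z_3w$, where
$$\begin{aligned}Z_0&=2-2m^2+2\mu\nu+\eta(1+\nu)+m(2\eta\nu-1-1/\nu),\\Z_1&=B(m/\nu-\mu-m\eta)-T(1-m),\\Z_2&=B(m/\nu+\mu+m\eta)-T(1+m),\\Z_3&=2(\nu T-mB).\end{aligned}$$
Put $\zeta=\varepsilon(1+\cos\alpha)=\varepsilon(\delta^2/2+O_4)$. Then $\eta=\zeta-\varepsilon$, $\nu=1-2\varepsilon+\zeta$, and $m=\mu^2+\mu\zeta/2$. It follows that
$$\begin{aligned}Z_0&=-\frac{2\varepsilon^3(2\mu^2-\mu+1)}{2\mu-1}+\zeta(4+O_1)=\varepsilon(2\delta^2-4\varepsilon^2+O_3),\\Z_1&=(2\varepsilon-\varepsilon^2)(B-T)+\varepsilon O_2=\varepsilon(-8p+O_2),\\Z_2&=-8p+O_2,\qquad Z_3=8p+O_2.\end{aligned}$$
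Summing and using (8),
$$-\frac{\chi_S(m)}{\varepsilon m}=(\delta-p)^2-5p^2-2\varepsilon^2+O_3=\left(\frac{\pi^2}4-2\right)\varepsilon^2-5p^2+O_3.$$
This is negative for $p\ge\varepsilon$. For $0\le p\le\varepsilon$, division by $\varepsilon^2$ shows that it has exactly one zero, which is simple and satisfies $p/\varepsilon=\sqrt{(\pi^2-8)/20}+O(\varepsilon)$. This is $\sigma_2$. There the roots near $-1$ have product one, and they are nonreal because $\chi_S(-1)<0$. The stable interval is $(\sigma_2,\sigma_4)$.

### 3.3 Period Doubling and Symmetry in Time-Based Switching

We find the period-two gaits by using the symmetry that exchanges the links. Rescale time so that a step lasts $\pi$. The stance equation becomes $\theta''=-\varepsilon G\sin\theta$, with $G=(\tau/\pi)^2$.

Let link $i\in\{1,2\}$ begin its stance at $(\vartheta_i,\omega_i)$ and end it at $(\vartheta_i^*,\omega_i^*)$. Write $i'$ for the other link. The motion repeats after two steps when
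$$\vartheta_i^*+\pi\omega_i^*=\vartheta_i+2\pi,\qquad \omega_i=\mu\omega_i^*+\varepsilon\cos(\vartheta_{i'}^*-\vartheta_i)\,\omega_{i'}^*.$$
The first equation determines $\omega_i=1+O(\varepsilon)$ analytically, and then $\omega_i^*-\omega_i=-2\varepsilon G\cos\vartheta_i+O(\varepsilon^2)$.

Set $\vartheta_{1,2}=-\pi+\bar\vartheta\pm s$. After division by $2\varepsilon$, the remaining equations are
$$G\cos(\bar\vartheta\pm s)-\cos^2s+O(\varepsilon)=0.$$
They are exchanged by $s\mapsto-s$, so their difference is analytically divisible by $s$. For $s\ne0$ they are equivalent to
$$G\cos\bar\vartheta\cos s-\cos^2s+O(\varepsilon)=0,\qquad G\sin\bar\vartheta\,\frac{\sin s}{s}+O(\varepsilon)=0.$$
The implicit function theorem gives $\bar\vartheta=O(\varepsilon)$ and $G=\cos s+O(\varepsilon)$, both analytic and even in $s$.

At $s=0$ this is a period-one gait, which belongs to our family by the uniqueness in (7). It is a limit of period-two orbits, so it has multiplier $-1$ and must be the gait at $\sigma_3$. Since $G''(0)=-1+O(\varepsilon)$, the period-two gaits lie on the side $\tau<\tau(\sigma_3)$.

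At $\sigma_3$, both $\chi_T(1)$ and $\chi_S(1)$ are positive and $\dot\sigma^-<0$. Lemma 1 gives $d\tau/d\sigma<0$. The period-two gaits therefore lie on the side where the period-one gait is unstable. The curve in the proof of Lemma 2 shows that $-1$ is simple and is the only multiplier on the circle. The others are inside by continuity. The bifurcation is thus supercritical, and the nearby period-two gaits are stable [15, Chs. 4–5].

Finally, fix $\varepsilon$. Since $\chi_S(1)\neq0$, the compact family continues smoothly in $(r,I)$ at each slope. Every conclusion above rests on simple zeros and strict inequalities, so it persists. This completes the proof of Theorem 1. ∎

### 3.4 Classifying the Walking Families of Gaits

We now prove Theorem 2, reusing some symbols from Sections 3.2–3.3. Angles are measured from standing, and matrices are evaluated there unless stated otherwise.

**Modal weights.** Let $d=(1,-1)^T$, $e=(1,1)^T$, and $u=jM^{-1}d$. Since $N=M-jdd^T$, the linearized impact is $\operatorname{diag}(R,\Delta)$, with $R=\mathbb 1-dd^T$ and $\Delta=\mathbb 1-ud^T$. Direct calculation gives
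$$d^Tu=1+\rho,\qquad e^TWe=-e^Tu=\frac{2j(1-r)}{\det M},\qquad \operatorname{tr}W=\frac{2(1-r)(j-r)}{\det M}.\tag{12}$$

The eigenvectors of $W$ are $(1,y_i)^T$. From (5),
$$y_1y_2=\beta>1,\qquad(1-y_1)(y_2-1)=\frac{2I}{r^2},\qquad(1+y_1)(1+y_2)=\frac{2(I+2r)}{r^2}.\tag{13}$$
In particular $0<y_1<1<y_2$. Put $Y=y_2-y_1$. The quadratic form $K$ takes the values $ry_1Y$ and $-ry_2Y$ on these eigenvectors, so their eigenvalues are $\Lambda_1=\lambda^2$ and $\Lambda_2=-\Omega^2$.

Let $P_i$ be the spectral projections, which are $M$-orthogonal. The weights $w_i=d^TP_id$ and $u_i=d^TP_iu$ are
$$w_1=\frac{(1-y_1)(1+y_2)}Y,\qquad w_2=\frac{(1+y_1)(y_2-1)}Y,\qquad u_i=\frac{j|\Lambda_i|(1-y_i)^2}{ry_iY}.\tag{14}$$
All four are positive, with $w_1+w_2=2$ and $u_1+u_2=1+\rho$. We also have
$$e^TP_ie=2-w_i,\qquad e^TP_1d=-e^TP_2d=(1+y_1)(1+y_2)/Y.$$

Define
$$c_1=\cosh\lambda\tau,\quad c_2=\cos\Omega\tau,\quad o_1=\lambda\coth\tfrac{\lambda\tau}2,\quad o_2=\Omega\cot\tfrac{\Omega\tau}2,$$
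and let $\mathcal C=\sum c_iP_i$ and $\mathcal O=\sum o_iP_i$. Then $J=\operatorname{diag}(R,\Delta)\Psi$, where
$$\Psi=\begin{bmatrix}\mathcal C&\mathcal S\\W\mathcal S&\mathcal C\end{bmatrix},\qquad \mathcal S=\frac{\sinh\lambda\tau}{\lambda}P_1+\frac{\sin\Omega\tau}{\Omega}P_2.$$
The half-angle formulas give $\mathcal O\mathcal S=\mathbb 1+\mathcal C$ and $W\mathcal S=(\mathcal C-\mathbb 1)\mathcal O$.

**Proof of (a).** We have $\operatorname{adj}J=\Psi^{-1}\operatorname{diag}(\rho R,\Delta-(1-\rho)\mathbb 1)$, and $\Psi^{-1}$ has the same diagonal blocks as $\Psi$. Since $R+\mathbb 1=ee^T$,
$$\xi=\frac{\operatorname{tr}J-\operatorname{tr}\operatorname{adj}J}{2(1-\rho)}=\tfrac12e^T\mathcal Ce=\tfrac12(w_2c_1+w_1c_2).$$
The inequalities $\cosh t>1+t^2/2$ and $\cos t>1-t^2/2$ now give
$$\xi>1+\frac{\tau^2}4(w_2\lambda^2-w_1\Omega^2)=1+\frac{\tau^2}4e^TWe>1.$$
By Lemma 2, $J$ has an eigenvalue outside the circle for every $\tau>0$.

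In an adapted norm, all matrices close to $J$ preserve a cone about its unstable subspace and expand the vectors in that cone by a common factor greater than one. Every product of such matrices has spectral radius greater than one. Compactness in $\tau$ proves (a).

**Proof of (b).** The linearized impact is a rank-two change of the identity. On mode $i$,
$$\Psi(\mathbb 1-\Psi)^{-1}=-\frac12\begin{bmatrix}1&o_i/\Lambda_i\\o_i&1\end{bmatrix}.$$
The determinant lemma and $w_1+w_2=2$ give
$$\chi_T(1)=(c_1-1)(1-c_2)f_{\rm s}f_{\rm l},\qquad f_{\rm s}=\frac{u_1o_1}{\lambda^2}-\frac{u_2o_2}{\Omega^2},\qquad f_{\rm l}=w_1o_1+w_2o_2.\tag{15}$$
At $\Omega\tau=2\pi k$ the limiting value is $-2(c_1-1)u_2w_2\ne0$.

On each interval in (b), $f_{\rm l}$ decreases from $+\infty$ to $-\infty$ with negative derivative. Its zero $\tau_k^{\rm l}$ has $o_2<0$, and hence $f_{\rm s}>0$.

The factor $f_{\rm s}$ vanishes when
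$$\frac{o_2}{o_1}=\frac{y_1+1/y_1-2}{y_2+1/y_2-2}.\tag{16}$$
The right side lies in $(0,1)$ because $y_1y_2>1$. While $o_2>0$, the ratio $o_2/o_1$ decreases to zero, starting from $1$ if $k=1$ and from $+\infty$ otherwise. Indeed, its logarithmic derivative is $\lambda/\sinh\lambda\tau-\Omega/\sin\Omega\tau<0$. Thus $f_{\rm s}$ has one simple zero $\tau_k^{\rm s}<\tau_k^{\rm l}$, and
$$\partial_\tau\chi_T(1)>0\ \text{ at }\tau_k^{\rm s},\qquad\partial_\tau\chi_T(1)<0\ \text{ at }\tau_k^{\rm l}.\tag{17}$$

At either zero $\tau_0$, simplicity implies $\operatorname{adj}(\mathbb 1-J)=x_1\varsigma^T$, where $x_1$ and $\varsigma$ span the right and left kernels. Jacobi's formula gives
$$\varsigma^T(\partial_\tau J)x_1=-\partial_\tau\chi_T(1)\ne0.$$
A one-dimensional kernel and this transversality condition are the hypotheses of the Crandall–Rabinowitz theorem [16]. Since $F_\tau$ is analytic, the nearby nontrivial fixed points form one analytic curve $x=sx_1+O(s^2)$, $\tau=\tau_0+O(s)$. Where $\chi_T(1)\neq0$, the implicit function theorem excludes branching. This proves (b).

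**A sign rule.** Along this curve $v=s(\partial_\tau J)x_1+O(s^2)$, so (4) gives $\ell=-s\,\partial_\tau\chi_T(1)+O(s^2)$. The slope is analytic and vanishes at $s=0$. Unless it vanishes identically, $\sigma'$ and $\sigma$ have the same sign for small $s>0$. Hence
$$\sigma\dot\sigma^->0\quad\Longrightarrow\quad\operatorname{sign}\chi_S(1)=-\operatorname{sign}\partial_\tau\chi_T(1),\tag{18}$$
where the derivative is the one in (17). The gaits with $s<0$ are mirror images and have the same multipliers.

To find $x_1$, center time at mid-step. An odd solution of $\ddot q=Wq$ ends with $\dot q=\mathcal Oq$, and an even one ends with $\dot q=W\mathcal O^{-1}q$.

**Proof of (c).** The equation $f_{\rm s}=d^T\mathcal OW^{-1}u=0$ means that $W\mathcal O^{-1}e=\gamma u$ for some $\gamma$. Projection onto the first mode shows that $\gamma>0$.

Consider the linear swing from $q^+=e-\alpha d$ to $q^-=e+\alpha d$. Its velocities are $\dot q^\mp=\alpha\mathcal Od\pm\gamma u$. It satisfies $\dot q^+=\Delta\dot q^-$ exactly when $\alpha=(1-\rho)\gamma/f_{\rm l}$, so this choice gives $x_1$.

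By (16), $o_i=\kappa(y_i+1/y_i-2)$ for a common $\kappa>0$. Hence
$$o_1-o_2=\kappa' Y(1-1/\beta),\qquad f_{\rm l}=\kappa'(1-y_1)(y_2-1)(1+1/\beta),$$
where the indices are paired as in (16): $o_1=\kappa'(y_2+1/y_2-2)$ and $o_2=\kappa'(y_1+1/y_1-2)$, with $\kappa'=\kappa$. By (13),
$$\frac{e^T\mathcal Od}{f_{\rm l}}=\frac{(1+y_1)(1+y_2)}{(1-y_1)(y_2-1)}\cdot\frac{\beta-1}{\beta+1}=\frac{(I+2r)(1-r)}I.$$
Using (2) and (12),
$$e^T\dot q^-=\frac{2\gamma(1-r)(I+2r-j)}{\det M}=\frac{2\gamma r(1-r)(2-r)}{\det M}>0.$$
Also $e^Tq^-=2>0$. Thus $\sigma\dot\sigma^->0$ on the small gaits, and (17)–(18) give $\chi_S(1)<0$. The monic cubic $\chi_S$ has a real root greater than $1$.

**Proof of (d).** Here $d^T\mathcal Od=0$, so $\mathcal Od=\omega e$, with $2\omega=(e^TP_1d)(o_1-o_2)>0$. The kernel solution has $q^\mp=\pm d$ and $\dot q^\mp=\omega e$.

On the nonlinear gait with small $s>0$, the links are moving and not parallel at impact. The free end is therefore moving, and the impact loses energy. By periodicity, that loss equals
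$$2(\cos\psi^--\cos\theta^-)=4\sin\frac{\theta^-+\psi^-}2\,\sin\frac{\theta^--\psi^-}2.$$
Since $\theta^--\psi^->0$, we obtain $\theta^-+\psi^->0$ and hence $\sigma\dot\sigma^->0$. By (17)–(18), $\chi_S(1)>0$.

Next we compute the limit of $\chi_S$ as $s\to0$. Put $f_0=(\omega e,-Wd)$. Then
$$v/s\to v_0=Jf_0=f_0+\big(0,(\mathbb 1+\Delta)Wd\big).$$
By (3), the limiting cubic has root product $\rho\,n^Tf_0/n^Tv_0=\rho$ and root sum $\operatorname{tr}J-n^TJv_0/n^Tv_0$. One root is $1$, by (4) and $\sigma'(0)=0$. The limit is therefore $(z-1)(z^2-bz+\rho)$, with
$$b=\operatorname{tr}J-2-\frac{e^T\mathcal S(2\mathbb 1-ud^T)Wd}{2\omega}.$$

Three identities simplify this expression:
$$\operatorname{tr}J=e^T\mathcal Ce-d^T\mathcal Cu,\qquad e^T\mathcal SWd=\omega(e^T\mathcal Ce-2),\qquad e^T\mathcal O^{-1}=-\frac{\omega\,d^T}{o_1o_2}.$$
The last follows from $\mathcal Od=\omega e$ and the Cayley–Hamilton theorem. Substitution gives
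$$1+\rho-b=\left(1+\frac{d^TWd}{2o_1o_2}\right)\sum_iu_i(1+c_i).$$
Let $C_i=(1+c_i)/2$, so that $C_1>1>C_2>0$ and $\Lambda_i=o_i^2(1-1/C_i)$. Since $w_1o_1=-w_2o_2$,
$$1+\rho-b=(u_1C_1+u_2C_2)\left(\frac{w_2}{C_1}+\frac{w_1}{C_2}\right)>0.\tag{19}$$
Subtracting this from $2(1+\rho)=(u_1+u_2)(w_1+w_2)$ yields
$$1+\rho+b=(C_1-C_2)\left(\frac{u_2w_2}{C_1}-\frac{u_1w_1}{C_2}\right).\tag{20}$$

If (20) is positive, both roots of $z^2-bz+\rho$ are inside the circle. For small $s>0$, the third multiplier is real and near $1$. It is less than $1$ because $\chi_S(1)>0$, so the gait is stable. If (20) is negative, there is a real multiplier less than $-1$.

Finally, $w_1^2o_1^2=w_2^2o_2^2$ and (14) give
$$\frac{u_1w_1C_1}{u_2w_2C_2}=\frac{u_1w_2\Omega^2}{u_2w_1\lambda^2}\cdot\frac{\sinh^2(\lambda\tau/2)}{\sin^2(\Omega\tau/2)}=\Gamma\,\frac{\sinh^2(\lambda\tau/2)}{\sin^2(\Omega\tau/2)}.$$
Thus (20) is positive exactly when (6) holds. This completes the proof of Theorem 2. ∎

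**Proof of Corollary 1.** From $j\le r$, (12) gives $\lambda\le\Omega$, and (5) gives $y_1+y_2\le2\beta$. Hence $y_1=\beta/y_2>1/2$. The ratio
$$\frac{w_1}{w_2}=\frac{(1-y_1)(\beta+y_1)}{(1+y_1)(\beta-y_1)}$$
decreases in both $y_1$ and $\beta$. Since $\beta\ge7$, we have $\varpi:=w_1\lambda/(w_2\Omega)<5/13$.

Put $t=\lambda\tau_1^{\rm l}/2$. The equation $f_{\rm l}=0$ gives
$$t\le\Omega\tau_1^{\rm l}/2=\pi/2+\arctan(\varpi\coth t).$$
This forces $t<2$, because $\pi/2+\frac5{13}\coth2<2$. Therefore
$$\frac{\sinh^2t}{\sin^2(\Omega\tau_1^{\rm l}/2)}=\sinh^2t+\varpi^2\cosh^2t<13.2+\tfrac{25}{169}(14.2)<16,$$
and (6) follows.

If $r\le1/7$, then $\beta\ge13$ and $\Gamma<3\beta/(4\beta^2-1)<1/16$. For the compass biped, $y_1=5-3\sqrt2$ and $\Gamma=7(5\sqrt2-7)/(5\sqrt2+1)<1/16$. ∎

*Remark 1.* The simplest walker is the limit $j=r\to0$. There $\lambda=\Omega=1$, $(w_1,w_2)=(\frac12,\frac32)$, $(u_1,u_2)=(0,1)$, and $\rho=0$. Equation (19) reduces to $b=\frac12-\frac32C_2/C_1$. At the step time $\tau\approx3.81209$ given in [9], this equals $0.48626$, the multiplier obtained there.

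## 4 Conclusion

The differences between SBS and TBS observed in [11] are of two kinds. The instability of small walking gaits under TBS holds for every two-link walker with $0<r<1$ and $I>0$, while their stability under SBS is governed by (6). The absence of PD bifurcations and the smaller stable regions under TBS depend on the model. On an open set of models, one brachiating family has FD, PD, and NS points under TBS and contains gaits that are stable under TBS only, under SBS only, under both, and under neither.

The walking results are local and give no explicit amplitude bound. The brachiating results require large link inertia, so they do not contradict the computations in [11], and we have not determined the criticality of the NS points. Whether TBS can stabilize a walking gait of large amplitude remains open.
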